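\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\sept}{\mathbin{-\!\circledast}}
\newcommand{\pto}{\hookrightarrow}
\newcommand{\imp}{\Rightarrow}
\newcommand{\emp}{\mathtt{emp}}
\newcommand{\alloc}{\mathtt{alloc}}
\newcommand{\size}{\mathtt{size}}
\newcommand{\full}{\mathtt{full}}
\newcommand{\fin}{\mathtt{fin}}
\newcommand{\card}{\mathtt{card}}
\newcommand{\all}{\mathtt{all}}
\newcommand{\none}{\mathtt{none}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\PVAR}{\mathrm{PVAR}}
\newcommand{\QVAR}{\mathrm{QVAR}}
\newcommand{\SL}{\mathrm{SL}(*,\wand)}
\newcommand{\Lq}{\mathcal L_q}
\newcommand{\Hq}{\mathcal H_q}
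\newcommand{\N}{\mathbb N}

\title{Finite Axiomatisations for Separation Logic\\ with Quantifiers and Arbitrary Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demri, Lozes and Mansutti gave an internal Hilbert-style axiomatisation of quantifier-free separation logic with one record field and infinitely many locations. We extend their completeness theorem to any number of fields, to any class of finite or infinite universes, and to all first-order formulae in which no points-to atom links a quantified address to another quantified variable. This covers the whole of separation logic with one quantified variable. The restriction is sharp: admitting any one of the excluded atoms makes validity not recursively enumerable. For the class of all universes, and for the infinite ones, our calculi have finitely many schemata, and each axiom or rule added to Boolean BI is independent of the others. The calculi have rules with fresh program variables. We show that already the quantifier-free logic has no finite axiomatisation by schemata without side conditions.
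\end{abstract}

\section{Introduction}

\subsection*{Axiomatising the heap semantics}
Separation logic~\cite{Rey02} interprets the connectives of Boolean BI on heaps. Boolean BI has a short Hilbert-style axiomatisation~\cite{GL06}, but this says nothing about addresses and their contents. At the other extreme, first-order separation logic is as expressive as weak second-order logic~\cite{BDL12} and cannot be axiomatised. It is natural to ask how much of the concrete semantics can be captured by an \emph{internal} calculus, that is, one whose derivations consist of formulae of the logic, with no labels or nominals.

\subsection*{Motivations}
The first such calculus for a logic with both $*$ and $\wand$ is due to Demri, Lozes and Mansutti~\cite[Theorem~6.5]{DLM21}. It is complete for the quantifier-free logic $\SL$ with one record field and an infinite set of locations. It adds fifteen axiom schemata to Boolean BI, three of which are infinite families indexed by integers or by finite sets of variables. Its authors ask whether it can be simplified and whether it is minimal. They also propose two further logics for axiomatisation: separation logic with one quantified variable~\cite{DGLM17}, and quantifier-free separation logic over general universes~\cite{EIP19}. We are not aware of an internal calculus for either.

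\subsection*{Contribution}
We axiomatise both logics as instances of one theorem. Fix $k\geq1$ record fields. Call an atom $u\pto(t_1,\dots,t_k)$ \emph{linking} if $u$ is a quantified variable and some $t_i$ is a different quantified variable. For $q\in\N\cup\{\omega\}$, let $\Lq$ be separation logic with $q$ quantified variables and no linking atom. The connectives $*$, $\wand$, $\neg$ and the quantifiers may be nested freely. Thus $\mathcal L_0$ is the quantifier-free logic and $\mathcal L_1$ is the full logic with one quantified variable. We prove the following.
\begin{enumerate}
\item For all $k$ and $q$, a finite internal calculus $\Hq$ is complete for $\Lq$ over arbitrary universes, and a finite variant $\Hq^\infty$ is complete over infinite universes. Every other class of universes is handled by adding cardinality axioms (Theorem~\ref{thm:main}). When heaps may be countable, the two calculi are strongly complete (Theorem~\ref{thm:strong}).
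\item No linking atom can be admitted (Theorem~\ref{thm:linking}). In particular, separation logic with $k$ fields and $q$ quantified variables is axiomatisable if and only if $q\leq1$.
\item Our calculi have rules that require a program variable to be fresh. Without such side conditions, $\SL$ has no finite axiomatisation (Theorem~\ref{thm:plain}).
\item No axiom or rule that we add to Boolean BI can be dropped (Theorem~\ref{thm:indep}).
\end{enumerate}
For the logic of~\cite{DLM21}, the calculus $\mathcal H_0^\infty$ consists of Boolean BI, seven axioms and two rules. Our proof does not use the completeness theorem of~\cite{DLM21}.

Section~\ref{sec:system} presents the calculi. Section~\ref{sec:transfer} compares generalised models with ordinary heaps, and Section~\ref{sec:canonical} builds such a model and proves completeness. The three optimality results are in Section~\ref{sec:optimal}, and Section~\ref{sec:related} discusses related work.

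\section{Preliminaries}

\subsection{Separation logic with quantified variables}
Let $\PVAR=\{x,y,z,\dots\}$ and $\QVAR=\{u,v,\dots\}$ be disjoint countably infinite sets of \emph{program variables} and \emph{quantified variables}. A term $t$ is a variable of either kind, and a bar denotes a $k$-tuple. Formulae are given by
\[
\varphi::= t=t' \mid t\pto\bar t \mid \emp \mid \neg\varphi \mid \varphi\wedge\varphi \mid \varphi*\varphi \mid \varphi\wand\varphi \mid \exists u\,\varphi .
\]
The connectives $\vee,\imp,\Leftrightarrow,\forall$ are defined as usual, $\bot$ is $\emp\wedge\neg\emp$, and $\top$ is $\neg\bot$. The language $\Lq$ consists of the formulae without linking atoms that use only the first $q$ quantified variables. A \emph{sentence} has no free quantified variable, but may contain program variables. We write $\varphi[x/t]$ for the result of replacing the free occurrences of $t$ by $x$. This operation preserves $\Lq$.

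A \emph{universe} is a non-empty set $D$ of locations. A \emph{store} $s$ maps all variables to $D$. A \emph{heap} $h$ is a partial function from $D$ to $D^k$, with finite domain unless stated otherwise. We identify $h$ with its set of \emph{cells} $(m,h(m))$. The union of two heaps with disjoint domains is written $h_1+h_2$. Equality, the Boolean connectives and $\exists$ have their usual meaning, and
\[
\begin{array}{lcl}
(s,h)\models t\pto\bar t &\text{iff}& s(t)\in\dom\,h \text{ and } h(s(t))=s(\bar t),\\
(s,h)\models \emp &\text{iff}& h=\emptyset,\\
(s,h)\models \varphi*\psi &\text{iff}& h=h_1+h_2 \text{ for some $h_1,h_2$ with } (s,h_1)\models\varphi,\ (s,h_2)\models\psi,\\
(s,h)\models \varphi\wand\psi &\text{iff}& (s,h+f)\models\psi \text{ for all $f$ disjoint from $h$ with } (s,f)\models\varphi .
\end{array}
\]
A formula is \emph{valid in $D$} if it holds for all stores and heaps over $D$. The logic $\SL$ of~\cite{DLM21} is the case $k=1$, $q=0$, $D=\N$.

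\subsection{Shortcuts}
The septraction $\varphi\sept\psi$ is $\neg(\varphi\wand\neg\psi)$. We let $\size\geq n$ be the separating conjunction of $n$ copies of $\neg\emp$, for $n\geq1$, and $\size=n$ be $\size\geq n\wedge\neg\,\size\geq n+1$.

A \emph{pattern} over a set $A$ is a tuple $p\in(A\cup\{\bullet\})^k$, and $p(m)$ is obtained by replacing each $\bullet$ by $m$. A pattern over $D$ thus defines a function from $D$ to $D^k$. Two distinct patterns over $D$ agree at no more than one location. In the following table, $p$ is a pattern over $\PVAR$.
\[
\begin{array}{lll}
\text{Shortcut}&\text{Definition}&\text{Meaning}\\ \hline
t\mapsto\bar t & t\pto\bar t\wedge\size=1 & \text{this is the only cell}\\
\alloc(t) & t\pto(t,\dots,t)\wand\bot & s(t)\in\dom\,h\\
\full & \neg\emp\wand\bot & \dom\,h=D\\
\fin & \top\sept\full & D \text{ is finite}\\
\card_n & \top\sept(\full\wedge\size=n) & D \text{ has $n$ elements}\\
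\all(p) & \forall u\,(\alloc(u)\imp u\pto p(u)) & \text{every cell matches $p$}\\
\none(p) & \forall u\,\neg\, u\pto p(u) & \text{no cell matches $p$}
\end{array}
\]

\subsection{Hilbert-style proof systems}
Every line of a derivation for $\Lq$ is a sentence of $\Lq$. We write $\vdash\varphi$ if $\varphi$ is derivable, and $\Gamma\vdash\varphi$ if $\vdash\gamma\imp\varphi$ for some finite conjunction $\gamma$ of members of $\Gamma$. A set $\Gamma$ is \emph{consistent} if $\Gamma\nvdash\bot$. A system is \emph{sound and complete} for a class of universes if it derives exactly the sentences valid in all of them. It is \emph{strongly complete} if $\Gamma\vdash\varphi$ whenever every state that satisfies $\Gamma$ satisfies $\varphi$.

\section{Hilbert-style proof systems for $\Lq$}\label{sec:system}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.95\linewidth}
\textbf{Boolean BI.} Propositional calculus with modus ponens, and
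\[
\varphi*\psi\Leftrightarrow\psi*\varphi\qquad
(\varphi*\psi)*\chi\Leftrightarrow\varphi*(\psi*\chi)\qquad
\varphi\Leftrightarrow\varphi*\emp
\]
\[
\frac{\varphi*\psi\imp\chi}{\varphi\imp(\psi\wand\chi)}\qquad\qquad
\frac{\varphi\imp(\psi\wand\chi)}{\varphi*\psi\imp\chi}
\]
\hrule\smallskip
\textbf{Heaps.}
\[
\begin{array}{llll}
\text{(A1)}& x=x &\text{(A5)}& (x\pto\bar y * x\pto\bar z)\imp\bot\\
\text{(A2)}& \varphi\wedge x=y\imp\varphi[x/y] &\text{(A6)}& x\mapsto\bar y\wedge x'\pto\bar y'\imp x=x'\wedge\bar y=\bar y'\\
\text{(A3)}& x\pto\bar y\imp(x\mapsto\bar y*\top) &\text{(A7)}& \fin*\top\imp\fin\\
\text{(A4)}& (\neg\,x\pto\bar y*\neg\,x\pto\bar y)\imp\neg\,x\pto\bar y
\end{array}
\]
\[
\text{(N1)}\ \frac{z\pto\bar z\imp\chi}{\neg\emp\imp\chi}\qquad\qquad
\text{(N2)}\ \frac{x\pto\bar z\imp\chi}{(x\mapsto\bar y\wand\bot)\imp\chi}
\]
\hrule\smallskip
\textbf{Quantifiers} (only if $q\geq1$).
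\[
\text{(A8)}\ \ \varphi[x/u]\imp\exists u\,\varphi\qquad
\text{(A9)}\ \ \all(p)*\none(p)\qquad
\text{(A10)}\ \ \fin\imp(\all(p)\sept\full)
\]
\[
\text{(N3)}\ \frac{\varphi[z/u]\imp\chi}{(\exists u\,\varphi)\imp\chi}
\]
\hrule\smallskip
In (N1)--(N3), the variables $z,\bar z$ are pairwise distinct and do not occur in the conclusion.
\end{minipage}}
\caption{The proof system $\Hq$.}\label{fig:system}
\end{figure}

The system $\Hq$ is shown in Figure~\ref{fig:system}. For each $k$ it has finitely many schemata, since a pattern has one of $2^k$ shapes. The Boolean BI part and (A1), (A2) are as in~\cite{DLM21}, and (A3)--(A5) are variants of axioms found there. The \emph{naming rules} (N1)--(N3) give names to a cell of a non-empty heap, to the contents of an allocated address, and to the witness of a quantifier. The names are ordinary program variables.

The system $\Hq^\infty$ is obtained by replacing (A7) and (A10) with
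\[
(\mathrm A_\infty)\quad\neg\full .
\]
It derives $\neg\fin$, and hence also (A7) and (A10).

Let $K$ be a non-empty subset of $\{1,2,\dots\}\cup\{\infty\}$, and put $K_0=K\setminus\{\infty\}$. A \emph{$K$-universe} is a universe whose size is in $K$, where all infinite sets have size $\infty$. The system $\Hq^K$ extends $\Hq$ with
\begin{itemize}
\item the axiom $\fin$, if $\infty\notin K$;
\item the axiom $\fin\imp\bigvee_{n\in K_0}\card_n$, if $K_0$ is finite;
\item the axioms $\neg\card_n$ for the positive integers $n\notin K$, if $K_0$ is infinite.
\end{itemize}
These extra axioms all hold in a state exactly when its universe is a $K$-universe. If $K$ contains every size, then $\Hq^K=\Hq$.

\begin{lem}\label{lem:sound}
Theorems of $\Hq$, $\Hq^\infty$ and $\Hq^K$ are valid in all universes, all infinite universes and all $K$-universes, respectively.
\end{lem}
\begin{proof}
Fix a universe. The Boolean BI part, (A1)--(A6) and (A8) are immediate. Axiom (A7) holds because the truth of $\fin$ does not depend on the heap. For (A9), separate the cells that match $p$ from the others. For (A10), allocate every free location according to $p$.

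Suppose that the conclusion of a naming rule fails at $(s,h)$. Then $h$ has a cell in case (N1), $s(x)$ is allocated in case (N2), and the quantifier has a witness in case (N3). Assign the locations in question to $z,\bar z$. The sentence $\chi$ remains false, so the premise fails.
\end{proof}

We freely use the following standard facts about Boolean BI (see also~\cite[Section~6]{DLM21}). Provably equivalent sentences can be exchanged under $\neg,\wedge,*,\wand$. The connectives $*$ and $\sept$ are monotone in both arguments. The sentences $\bot*\varphi\imp\bot$, $(\varphi\wand\psi)*\varphi\imp\psi$ and $\varphi\imp(\emp\sept\varphi)$ are derivable, and so is
\begin{equation}\label{eq:curry}
\varphi\sept(\psi\sept\chi)\ \Leftrightarrow\ (\varphi*\psi)\sept\chi .
\end{equation}

\begin{exa}\label{exa:blocked}
The following derivation will be needed later.
\[
\begin{array}{r|ll}
1& (x\pto\bar y*\top)*x\mapsto\bar y\ \imp\ (x\pto\bar y*x\pto\bar y)*\top &\text{Boolean BI}\\
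2& (x\pto\bar y*x\pto\bar y)*\top\ \imp\ \bot &\text{(A5), Boolean BI}\\
3& x\pto\bar y*\top\ \imp\ (x\mapsto\bar y\wand\bot) &\text{1, 2, adjunction}
\end{array}
\]
\end{exa}

Call a sentence $\rho$ \emph{rigid} if $\vdash\rho*\top\imp\rho$ and $\vdash\neg\rho*\top\imp\neg\rho$.

\begin{lem}\label{lem:rigid}
If $\varphi'$ is obtained from $\varphi$ by replacing some occurrences of $y$ by $x$, then $\vdash x=y\imp(\varphi\Leftrightarrow\varphi')$. The sentences $x=y$ and $\fin$ are rigid.
\end{lem}
\begin{proof}
Axiom (A2) for $\varphi$ and for $\neg\varphi$ gives $x=y\imp(\varphi\Leftrightarrow\varphi[x/y])$. The same holds for $\varphi'$, and $\varphi'[x/y]=\varphi[x/y]$. This proves the first claim.

It follows that $x=y\wedge(x\neq y*\top)$ implies $x\neq x*\top$, which is refutable by (A1). Hence $\vdash x\neq y*\top\imp x\neq y$. From $\vdash\top\wand x=x$ we get $\vdash x=y\imp(\top\wand x=y)$, and then $\vdash x=y*\top\imp x=y$.

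One half of the rigidity of $\fin$ is (A7). For the other, \eqref{eq:curry} gives $\vdash(\top\sept\fin)\imp\fin$. Contraposition and adjunction yield $\vdash\neg\fin*\top\imp\neg\fin$.
\end{proof}

\subsection*{Outline of the method}
The proof in~\cite{DLM21} derives a normal form for each formula. We use a canonical model instead. The naming rules let us read off a partial function from each of its worlds. This function may be infinite, and only some of its decompositions are present in the model. The axioms guarantee that certain simple decompositions and extensions are always present. We show that these suffice to make the model indistinguishable from an ordinary heap by any given formula of $\Lq$.

\section{From heap frames to finite heaps}\label{sec:transfer}

In this section $q$ is fixed and heaps may be infinite. For a heap $h$ and a pattern $p$ over $D$, put $S_p(h)=\{m\in\dom\,h \mid h(m)=p(m)\}$. A subset of $\dom\,h$ is \emph{tame} if it lies in the Boolean algebra of subsets of $\dom\,h$ generated by the finite subsets and, when $q\geq1$, by the sets $S_p(h)$.

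Consider a tuple $(D,W,\circ,g)$, where $D$ is a universe, $W$ is a non-empty set of \emph{worlds}, $w_1\circ w_2\subseteq W$ for all worlds $w_1,w_2$, and $g(w)$ is a heap over $D$ for each world $w$. We define $(s,w)\models\varphi$ by evaluating atoms, including $\emp$, in $(s,g(w))$ and by letting
\[
\begin{array}{lcl}
(s,w)\models\varphi*\psi&\text{iff}& w\in w_1\circ w_2\text{ for some $w_1,w_2$ with }(s,w_1)\models\varphi,\ (s,w_2)\models\psi,\\
(s,w)\models\varphi\wand\psi&\text{iff}& (s,w_2)\models\psi\text{ whenever }w_2\in w\circ w_1\text{ and }(s,w_1)\models\varphi.
\end{array}
\]
We say that a heap $f$ \emph{can be added} to $w$ if $w\circ w_1\neq\emptyset$ for some $w_1$ with $g(w_1)=f$.

\begin{defi}
The tuple is a \emph{heap frame} if it satisfies the following conditions.
\begin{description}
\item[(F1)] If $w\in w_1\circ w_2$, then $g(w)=g(w_1)+g(w_2)$.
\item[(F2)] For every tame $S\subseteq\dom\,g(w)$, there are $w_1,w_2$ with $w\in w_1\circ w_2$ and $\dom\,g(w_1)=S$.
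\item[(F3)] Every finite heap disjoint from $g(w)$ can be added to $w$.
\item[(F4)] The frame is open or closed. It is \emph{open} if $D\setminus\dom\,g(w)$ is infinite for all $w$. It is \emph{closed} if a heap $f$ disjoint from $g(w)$ can be added to $w$ whenever, for some pattern $p$, we have $f(m)=p(m)$ for all but finitely many $m\in D\setminus\dom\,g(w)$. When $q=0$ we only ask that, for each finite set $F$, some heap that has the same domain as $f$ and agrees with $f$ on $F$ can be added.
\end{description}
\end{defi}

The finite heaps over $D$, with disjoint union, form a heap frame that gives the ordinary semantics. It is closed if $D$ is finite and open otherwise. The countable (finite or countably infinite) heaps also form a heap frame, which is closed if $D$ is countable and open otherwise.

\subsection*{Colours}
Fix finite sets $X\subseteq\PVAR$ and $U\subseteq\QVAR$. Given $(s,h)$, we apply the following tests to a location $m$.
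\[
\begin{array}{lll}
\mathsf{is}(t)&\text{for } t\in X\cup U:& m=s(t);\\
\mathsf{field}(x,i)&\text{for } x\in X,\ 1\leq i\leq k:& s(x)\in\dom\,h\text{ and $m$ is the $i$th entry of }h(s(x));\\
\mathsf{used}&& m\in\dom\,h;\\
\mathsf{match}(p)&\text{for $p$ over $X$, if }q\geq1:& m\in\dom\,h\text{ and }h(m)=p(m).
\end{array}
\]
In the last test, the variables in $p$ are evaluated by $s$. The \emph{colour} of $m$ is the set of tests that it passes, and the resulting map on $D$ is the \emph{colouring} of $(s,h)$. Let $M$ be the number of sets of tests. A test of the first two kinds is passed by at most one location. Hence all but finitely many unallocated locations have colour $\emptyset$. A location is \emph{named} if it belongs to $s(X)$.

Two maps $c:D\to C$ and $c':D'\to C$ into a finite set are \emph{$n$-similar} if, for every $a\in C$, the classes $c^{-1}(a)$ and $c'^{-1}(a)$ have the same size or both have size at least $n$. This property is preserved when both maps are composed with the same function on $C$. So, for $n\geq2$ and any set of values, the number of locations with a value in that set is $0$ on both sides, $1$ on both sides, or at least $2$ on both sides.

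\begin{lem}\label{lem:count}
Let $E$ be finite, let $c,c'$ be $n|E|$-similar, and let $d:D\to E$. There is $d':D'\to E$ such that $(c,d)$ and $(c',d')$ are $n$-similar and $d'$ is constant on a cofinite subset of each class of $c'$. If $d$ takes the value $e$ infinitely often on $c^{-1}(a)$, the constant for $c'^{-1}(a)$ can be chosen to be $e$.
\end{lem}
\begin{proof}
Treat each $a\in C$ separately. If the two classes have the same finite size, transport $d$ along a bijection. Otherwise both have at least $n|E|$ elements. Choose any $e$ that $d$ takes at least $n$ times on $c^{-1}(a)$. Give each $e'\neq e$ to exactly $\min(n,|c^{-1}(a)\cap d^{-1}(e')|)$ elements of $c'^{-1}(a)$. At least $n$ elements remain, and they receive $e$.
\end{proof}

\begin{lem}[Transfer]\label{lem:transfer}
For every $\varphi\in\Lq$ with variables in $X\cup U$ there is $n\geq2$ with the following property. Let $(s,w)$ and $(s',w')$ belong to heap frames that are both open or both closed. If the colourings of $(s,g(w))$ and $(s',g(w'))$ are $n$-similar, then $(s,w)\models\varphi$ iff $(s',w')\models\varphi$.
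\end{lem}
\begin{proof}
We argue by induction on $\varphi$. Write $h,h'$ for the two heaps, $D,D'$ for the universes and $c,c'$ for the colourings.

For atoms take $n=2$, so that the same colours occur on both sides. The atom $t=t'$ holds iff some colour that occurs contains $\mathsf{is}(t)$ and $\mathsf{is}(t')$. The atom $\emp$ holds iff none contains $\mathsf{used}$. The atom $x\pto\bar t$ holds iff, for every $i$, one of them contains $\mathsf{field}(x,i)$ and $\mathsf{is}(t_i)$. Finally, a non-linking atom with a quantified address has the form $u\pto p(u)$, and it holds iff one of them contains $\mathsf{is}(u)$ and $\mathsf{match}(p)$.

The Boolean cases are immediate. In the remaining cases, let $n\geq2$ work for the immediate subformulae, and assume that $c,c'$ are $nM$-similar. By symmetry, it suffices to answer each choice on the unprimed side with a choice on the primed side that leads to $n$-similar colourings.

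\smallskip\noindent\textbf{Case $\exists u$.}
Given $m\in D$, apply Lemma~\ref{lem:count} to the indicator function $d$ of $\{m\}$. As $n\geq2$, the map $d'$ is the indicator of a singleton $\{m'\}$. Reassigning $u$ changes only the test $\mathsf{is}(u)$. So the new colourings are obtained from $(c,d)$ and $(c',d')$ by the same function, and they are $n$-similar.

\smallskip\noindent\textbf{Case $*$.}
Given $w\in w_1\circ w_2$, apply Lemma~\ref{lem:count} to the indicator $d$ of $S=\dom\,g(w_1)$. The map $d'$ is the indicator of a set $S'\subseteq\dom\,h'$, and $s(x)\in S$ iff $s'(x)\in S'$ for $x\in X$. Every class of $c'$ inside $\dom\,h'$ is tame, and $S'$ is finite or cofinite in each class. Hence $S'$ is tame, and (F2) gives $w'\in w_1'\circ w_2'$ with $\dom\,g(w_1')=S'$.

When $h$ is restricted to $S$, a location $m$ keeps its tests $\mathsf{is}(t)$, keeps its tests $\mathsf{used}$ and $\mathsf{match}(p)$ iff $m\in S$, and keeps its tests $\mathsf{field}(x,i)$ iff $s(x)\in S$. It gains no test. So the colourings at $w_1$ and $w_1'$ are obtained from $(c,d)$ and $(c',d')$ by the same function. By (F1), the same applies to $w_2$ and $w_2'$.

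\smallskip\noindent\textbf{Case $\wand$.}
Given $w_2\in w\circ w_1$, let $f=g(w_1)$ and let $d$ be the colouring of $(s,f)$. Take $d'$ from Lemma~\ref{lem:count}. If the frames are open, infinitely many locations lie outside $\dom(h+f)$, and all but finitely many of these have $c=d=\emptyset$. In that case we choose $d'=\emptyset$ on a cofinite subset of $c'^{-1}(\emptyset)$.

The colouring of a sum of heaps is the pointwise union of the two colourings. It therefore suffices to show that some heap with colouring $d'$ can be added to $w'$.

\emph{Step 1: a heap $f'$ with colouring $d'$.}
The same pairs of colours occur under $(c,d)$ and $(c',d')$. Hence $d'$ places the tests $\mathsf{is}(t)$ according to $s'$, and the stores $s,s'$ satisfy the same equalities on $X$. Also, the set $B=\{m'\mid\mathsf{used}\in d'(m')\}$ is disjoint from $\dom\,h'$. We define $f'$ on $B$.
\begin{itemize}
\item Let $m'=s'(x)$ be named. Then $s(x)\in\dom\,f$. For each $i$, exactly one location $m_i'$ has $\mathsf{field}(x,i)\in d'(m_i')$. Put $f'(m')=(m_1',\dots,m_k')$. This does not depend on $x$, since the tests for two names of one location occur together in $d$, and so in $d'$.
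\item Let $m'$ be unnamed, with $\mathsf{match}(p)\in d'(m')$ for some $p$. Put $f'(m')=p(m')$.
\item Let $m'$ be any other element of $B$. If $q=0$, let $f'(m')$ be one fixed tuple. If $q\geq1$, take $m\in D$ with $d(m)=d'(m')$. Then $m$ is unnamed, and $f(m)$ has an unnamed entry other than $m$, as it matches no pattern. So $D'$ also has two distinct unnamed locations $a,b$, which we fix once and for all. Put $f'(m')=(a,\dots,a)$ if $m'\neq a$, and $f'(m')=(b,\dots,b)$ if $m'=a$.
\end{itemize}
Under $(s',f')$, the tests $\mathsf{is}$, $\mathsf{used}$ and $\mathsf{field}$ agree with $d'$ by construction. At a named location, $\mathsf{match}(p)$ amounts to an atom $x\pto p(x)$. As in the atomic case, this is determined by which $\mathsf{field}$ and $\mathsf{is}$ tests occur together, so it agrees with $d'$. At an unnamed location, two patterns over $X$ have the same value iff they have $\bullet$ in the same positions and variables of equal value elsewhere. This criterion is the same for $s$ and $s'$, so the second clause produces exactly the $\mathsf{match}$ tests in $d'(m')$. The third clause produces none. Thus $(s',f')$ has colouring $d'$.

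\emph{Step 2: adding it to $w'$.}
The set $D'\setminus\dom\,h'$ differs from $c'^{-1}(\emptyset)$ by a finite set, so $d'$ is constant on a cofinite subset of it. If $B$ is finite, which is always so for open frames, use (F3). Otherwise the frames are closed, and $f'$ agrees with a single pattern, possibly a constant one, at all but finitely many locations of $D'\setminus\dom\,h'$. Then (F4) applies. For $q=0$ we use it with $F=s'(X)$, since the colouring then depends only on the domain of a heap and its values on $s'(X)$.
\end{proof}

\begin{lem}\label{lem:standard}
Suppose that $(s,w)\models\varphi$ in a heap frame with universe $D$, where $\varphi\in\Lq$. In the ordinary semantics with finite heaps:
\begin{enumerate}
\item if $D$ is finite, then $(s,g(w))\models\varphi$;
\item if the frame is closed and $D$ is infinite, then $\varphi$ is satisfiable in every sufficiently large finite universe;
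\item if the frame is open, then $\varphi$ is satisfiable in every infinite universe.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X,U$ consist of the variables of $\varphi$, take $n$ from Lemma~\ref{lem:transfer}, and put $h=g(w)$. In case (1), both frames are closed and the colourings coincide.

Let $D$ be infinite and fix two unnamed locations $a\neq b$. Let $D_0\subseteq D$ be any finite set that contains $a$, $b$, every colour class of size less than $n$, and $n$ elements of every other class. In particular, $D_0$ contains all locations passing an $\mathsf{is}$ or $\mathsf{field}$ test. Define $h_0$ on $D_0\cap\dom\,h$ as follows. Put $h_0(m)=h(m)$ if $m$ is named or all entries of $h(m)$ lie in $s(X)\cup\{m\}$. Otherwise put $h_0(m)=(a,\dots,a)$ if $m\neq a$, and $h_0(m)=(b,\dots,b)$ if $m=a$.

Then $h_0$ is a heap over $D_0$, and every element of $D_0$ keeps its colour. So the colourings are $n$-similar. As $D_0$ can have any sufficiently large finite size, Lemma~\ref{lem:transfer} gives (2). For (3), enlarge $D_0$ by an arbitrary infinite set of new locations. They have colour $\emptyset$, whose class in $D$ is infinite, so Lemma~\ref{lem:transfer} applies again.
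\end{proof}

\section{A canonical heap frame leading to completeness}\label{sec:canonical}

Fix one of the systems $\Hq$, $\Hq^\infty$, $\Hq^K$. Each naming rule has the form ``from $\nu\imp\chi$ infer $\varepsilon\imp\chi$''. We call $\varepsilon$ a \emph{demand}. A \emph{witness} of $\varepsilon$ is the corresponding sentence $\nu$, with arbitrary program variables in the places of $z,\bar z$. The witness is \emph{fresh} for some given formulae if these variables are distinct and occur neither in those formulae nor in $\varepsilon$.

\subsection*{Saturated sets}
We need witnesses for demands that occur under the separating connectives. Following the use of admissible forms in modal logic~\cite{Gol82,Ven93}, we define \emph{contexts} by
\[
C::=[\,\cdot\,]\mid\beta\wedge C\mid\beta*C\mid C*\beta\mid\beta\sept C\mid C\sept\beta,
\]
where $\beta$ ranges over sentences.

\begin{lem}\label{lem:context}
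Every context is provably monotone and preserves $\vee$ and $\bot$. If $\nu$ is a witness of $\varepsilon$ that is fresh for $C$ and $\chi$, then $\vdash C[\nu]\imp\chi$ implies $\vdash C[\varepsilon]\imp\chi$.
\end{lem}
\begin{proof}
For all $C$ and $\chi$ there is a sentence $C^\sharp(\chi)$, with no new variables, such that for all $\alpha$,
\[
\vdash C[\alpha]\imp\chi\quad\text{iff}\quad\vdash\alpha\imp C^\sharp(\chi).
\]
For the five one-step contexts, in the order of the grammar, take
\[
\beta\imp\chi,\qquad\beta\wand\chi,\qquad\beta\wand\chi,\qquad\neg(\neg\chi*\beta),\qquad\neg\chi\wand\neg\beta .
\]
The equivalence follows from contraposition, commutativity and adjunction. The general case follows by composition. The first claim is the usual property of left adjoints. For the second, apply the naming rule to $\nu\imp C^\sharp(\chi)$.
\end{proof}

A maximal consistent set $\Delta$ is \emph{saturated} if, whenever $C[\varepsilon]\in\Delta$ for a context $C$ and a demand $\varepsilon$, we have $C[\nu]\in\Delta$ for some witness $\nu$ of $\varepsilon$.

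\begin{lem}\label{lem:lindenbaum}
Every consistent set that omits infinitely many program variables extends to a saturated set.
\end{lem}
\begin{proof}
Enumerate the pairs $(C,\varepsilon)$. For each in turn add $C[\varepsilon]\imp C[\nu]$, where $\nu$ is fresh for $C$ and for the current set. If this destroyed consistency, some conjunction $\gamma$ from the current set would satisfy $\vdash\gamma\imp C[\varepsilon]$ and $\vdash C[\nu]\imp\neg\gamma$. Lemma~\ref{lem:context} would then give $\vdash\neg\gamma$. Finally, extend the union to a maximal consistent set.
\end{proof}

For saturated sets, write $\Delta\in\Delta_1\circ\Delta_2$ if $\alpha*\beta\in\Delta$ for all $\alpha\in\Delta_1$ and $\beta\in\Delta_2$.

\begin{lem}\label{lem:existence}
Let $\Delta$ be saturated.
\begin{enumerate}
\item If $\alpha*\beta\in\Delta$, there are saturated $\Delta_1\ni\alpha$ and $\Delta_2\ni\beta$ with $\Delta\in\Delta_1\circ\Delta_2$.
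\item If $\alpha\sept\beta\in\Delta$, there are saturated $\Delta_1\ni\alpha$ and $\Delta_2\ni\beta$ with $\Delta_2\in\Delta\circ\Delta_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\odot$ be $*$ or $\sept$. Starting from $\alpha_0=\alpha$ and $\beta_0=\beta$, we build conjunctions $\alpha_i,\beta_i$ of increasing length with $\alpha_i\odot\beta_i\in\Delta$. We treat each sentence $\theta$ once on each side. Consider the left side, the right being symmetric. Since contexts preserve $\vee$, we can conjoin $\theta$ or $\neg\theta$ to $\alpha_i$ and stay in $\Delta$. Suppose that we have conjoined $\theta$, obtaining $\alpha'$. If $\theta$ is $C[\varepsilon]$ for a demand $\varepsilon$, then $(\alpha'\wedge C[\varepsilon])\odot\beta_i\in\Delta$. Saturation of $\Delta$, for the context $(\alpha'\wedge C)\odot\beta_i$, lets us conjoin $C[\nu]$ for some witness $\nu$. We do this for each of the finitely many ways of writing $\theta$ in this form.

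Let $\Delta_1$ and $\Delta_2$ be the sets of consequences of the $\alpha_i$ and of the $\beta_i$. They are consistent because contexts preserve $\bot$, and they are saturated by construction. By monotonicity, $\alpha'\odot\beta'\in\Delta$ for all $\alpha'\in\Delta_1$ and $\beta'\in\Delta_2$. This proves (1).

For (2), let $\delta\in\Delta$ and $\alpha'\in\Delta_1$. If $\delta*\alpha'\notin\Delta_2$, then $\alpha'\sept\neg(\delta*\alpha')\in\Delta$. This contradicts $\vdash\delta\imp(\alpha'\wand(\delta*\alpha'))$.
\end{proof}

\subsection*{The frame}
Fix a saturated set $\Delta_0$. Let $W$ consist of the saturated sets that agree with $\Delta_0$ on $\fin$ and on all equalities. If $\Delta\in\Delta_1\circ\Delta_2$, the three sets agree on every rigid sentence. By Lemma~\ref{lem:rigid}, applying Lemma~\ref{lem:existence} to a member of $W$ therefore yields members of $W$.

By (A1) and Lemma~\ref{lem:rigid}, the relation $x=y\in\Delta_0$ is an equivalence on $\PVAR$, and membership in any $\Delta\in W$ is invariant under exchanging equivalent variables. Let $D$ be the set of classes $[x]$, let $s$ be a store with $s(x)=[x]$, and put
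\[
g(\Delta)=\{([x],[\bar y])\mid x\pto\bar y\in\Delta\}.
\]

\begin{lem}\label{lem:graph}
Let $\Delta\in W$.
\begin{enumerate}
\item The relation $g(\Delta)$ is a partial function. If $x\mapsto\bar y\in\Delta$, it has exactly one cell.
\item Condition (F1) holds.
\item $\emp\in\Delta$ iff $g(\Delta)=\emptyset$.
\item If $[x]\notin\dom\,g(\Delta)$, then $x\mapsto\bar y\sept\top\in\Delta$ for all $\bar y$.
\end{enumerate}
\end{lem}
\begin{proof}
Whenever $\Delta\in\Delta_1\circ\Delta_2$, axiom (A4) gives $g(\Delta)\subseteq g(\Delta_1)\cup g(\Delta_2)$, and (A5) shows that $g(\Delta_1)$ and $g(\Delta_2)$ have disjoint domains.

(1) The second statement is (A6). Let $x\pto\bar y\in\Delta$. By (A3), $\Delta\in\Delta_1\circ\Delta_2$ with $x\mapsto\bar y\in\Delta_1$. Every pair in $g(\Delta)$ with address $[x]$ lies in $g(\Delta_1)$, so it equals $([x],[\bar y])$.

(2) By commutativity it remains to prove $g(\Delta_1)\subseteq g(\Delta)$. Let $x\pto\bar y\in\Delta_1$. By Example~\ref{exa:blocked}, the demand $x\mapsto\bar y\wand\bot$ is in $\Delta$, so some $x\pto\bar z$ is in $\Delta$. This cell is not in $g(\Delta_2)$, so it is in $g(\Delta_1)$. By (1), $[\bar z]=[\bar y]$.

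(3) If $\neg\emp\in\Delta$, saturation provides a cell. Conversely, suppose that $\Delta$ contains $\emp\wedge x\pto\bar y$. By the unit axiom, $\Delta\in\Delta_1\circ\Delta_2$ with $\emp\wedge x\pto\bar y\in\Delta_1$. For $\beta\in\Delta_2$ we have $\emp*\beta\in\Delta$, hence $\beta\in\Delta$. By maximality $\Delta_2=\Delta$, so $x\pto\bar y$ is in both $\Delta_1$ and $\Delta_2$. This contradicts (A5).

(4) Otherwise $x\mapsto\bar y\wand\bot$ is in $\Delta$, and saturation provides a cell with address $[x]$.
\end{proof}

\begin{lem}\label{lem:truth}
For all $\Delta\in W$ and all sentences $\varphi$, we have $(s,\Delta)\models\varphi$ iff $\varphi\in\Delta$.
\end{lem}
\begin{proof}
We use induction on the number of connectives and quantifiers. Atoms are covered by the definitions and Lemma~\ref{lem:graph}(3), and the Boolean cases by maximality. Every location has the form $[x]$, so the case $\exists$ follows from (A8) and saturation. The case $*$ follows from the definition of $\circ$ and Lemma~\ref{lem:existence}(1).

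If $\varphi\wand\psi\in\Delta$, $\varphi\in\Delta_1$ and $\Delta_2\in\Delta\circ\Delta_1$, then $(\varphi\wand\psi)*\varphi\in\Delta_2$, so $\psi\in\Delta_2$. If $\varphi\wand\psi\notin\Delta$, apply Lemma~\ref{lem:existence}(2) to $\varphi\sept\neg\psi$.
\end{proof}

We have not shown that $\circ$ is associative on $W$, and we do not need this. Lemma~\ref{lem:truth} allows us to regroup formulae instead of worlds.

\begin{lem}\label{lem:frame}
$(D,W,\circ,g)$ is a heap frame. It is closed if $\fin\in\Delta_0$, and open otherwise.
\end{lem}
\begin{proof}
We denote locations by representative variables. For a finite heap $f$, let $\langle f\rangle$ be the separating conjunction of the sentences $x\mapsto\bar y$ for the cells of $f$, with $\langle\emptyset\rangle=\emp$. By Lemmas~\ref{lem:graph} and~\ref{lem:truth}, a world containing $\langle f\rangle$ has heap $f$. Condition (F1) is Lemma~\ref{lem:graph}(2).

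\smallskip\noindent\textbf{(F3).}
Let $f$ be finite and disjoint from $g(\Delta)$. By Lemma~\ref{lem:graph}(4) we can add its cells one after another. Then~\eqref{eq:curry} gives $\langle f\rangle\sept\top\in\Delta$, so $f$ can be added.

It follows from (F1) and (F3) that $\alloc$ and $\full$, and hence $\all(p)$ and $\none(p)$, have their intended meaning with respect to $g(\Delta)$.

\smallskip\noindent\textbf{(F2).}
Let $h=g(\Delta)$ and let $S$ be tame. There are a finite set $F\subseteq\dom\,h$ and patterns $p_1,\dots,p_r$, with $r=0$ if $q=0$, that have two properties. First, the sets $P_j=S_{p_j}(h)\setminus F$ are pairwise disjoint. Second, $S$ is a union of blocks of the partition of $\dom\,h$ into the singletons from $F$, the sets $P_1,\dots,P_r$, and the remainder $R$. Consider
\[
\pi\ =\ \langle h|_F\rangle*\all(p_1)*\dots*\all(p_r)*\big(\none(p_1)\wedge\dots\wedge\none(p_r)\big),
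\]
where the last factor is $\top$ if $r=0$. This sentence holds at $\Delta$. Indeed, split off the cells of $h|_F$ by (A3), and then apply (A9) for $p_1,\dots,p_r$ in turn to what remains. By (F1), each $\none(p_j)$ is inherited by later remainders.

In any decomposition of $h$ according to the factors of $\pi$, the domains of the parts must be the singletons from $F$, the sets $P_j$, and $R$. Regroup $\pi$ provably as $\pi_1*\pi_2$, where $\pi_1$ collects the factors of the blocks that make up $S$, and an empty group is $\emp$. Then $\Delta\in\Delta_1\circ\Delta_2$ with $\pi_1\in\Delta_1$ and $\pi_2\in\Delta_2$. Unfolding both sentences shows that $\dom\,g(\Delta_1)=S$.

\smallskip\noindent\textbf{(F4).}
Suppose that $\fin\notin\Delta_0$. If some world left only finitely many locations unallocated, it would satisfy $\fin$ by (F3), contrary to the definition of $W$. So the frame is open.

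Suppose that $\fin\in\Delta_0$, and first let $q\geq1$. Let $f$ be disjoint from $h=g(\Delta)$. Let $F\subseteq D\setminus\dom\,h$ be a finite set such that $f(m)=p(m)$ for all other $m\notin\dom\,h$. Put $f_0=f|_F$, and let $f_1$ be any heap with domain $F\setminus\dom\,f$. Add $f_0$ and $f_1$ as in the proof of (F3), and apply (A10) at the resulting world. This shows that $\Delta$ contains
\[
\langle f_0\rangle\sept\big(\langle f_1\rangle\sept(\all(p)\sept\full)\big).
\]
By~\eqref{eq:curry} and commutativity, it contains
\[
\big(\langle f_0\rangle*\all(p)\big)\sept\big(\langle f_1\rangle\sept\full\big).
\]
So we can add a world $\Delta_1$ containing $\langle f_0\rangle*\all(p)$ such that $h+g(\Delta_1)+f_1$ is total. Its heap has the same domain as $f$, contains $f_0$, and agrees with $p$ elsewhere. Hence it equals $f$.

For $q=0$, enlarge $F$ to include the unallocated locations of the prescribed finite set. Then argue in the same way with $\top$ in place of $\all(p)$, using $\fin$ itself in place of (A10).
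\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $k\geq1$ and $q\in\N\cup\{\omega\}$. For the sentences of $\Lq$:
\begin{enumerate}
\item $\Hq$ is sound and complete for the class of all universes;
\item $\Hq^\infty$ is sound and complete for each infinite universe;
\item $\Hq^K$ is sound and complete for the class of $K$-universes, for every non-empty $K$.
\end{enumerate}
\end{thm}
\begin{proof}
Soundness is Lemma~\ref{lem:sound}, and (1) is a special case of (3). Let $\varphi$ be underivable. By Lemma~\ref{lem:lindenbaum} there is a saturated set $\Delta_0\ni\neg\varphi$. By Lemmas~\ref{lem:truth} and~\ref{lem:frame}, all its members hold at a world of a heap frame, with universe $D$ say.

For (2), we have $\neg\fin\in\Delta_0$. The frame is open, and Lemma~\ref{lem:standard}(3) refutes $\varphi$ in every infinite universe. For (3), there are three cases.
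\begin{itemize}
\item The frame is open. Then $\fin\notin\Delta_0$, so $\infty\in K$, and we conclude as for (2).
\item $D$ is finite. By Lemma~\ref{lem:standard}(1), an ordinary state over $D$ satisfies $\neg\varphi$ and the extra axioms of $\Hq^K$. So $D$ is a $K$-universe refuting $\varphi$.
\item The frame is closed and $D$ is infinite. By Lemma~\ref{lem:standard}(2), each member of $\Delta_0$ is satisfiable in all large finite universes. For finite $K_0$ this is false of the axiom $\fin\imp\bigvee_{n\in K_0}\card_n$. Hence $K_0$ is infinite, and $\varphi$ is refuted in a universe of some large size $n\in K_0$.\qedhere
\end{itemize}
\end{proof}

As observed in~\cite{DLM21}, the set $\{\size\geq n\mid n\geq1\}$ rules out strong completeness for finite heaps. This obstacle disappears when heaps may be countable, and the calculi need no change.

\begin{thm}\label{thm:strong}
In the semantics with countable heaps, $\Hq$ is sound and strongly complete for the class of all universes, and $\Hq^\infty$ for the class of uncountable universes.
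\end{thm}
\begin{proof}
The proof of Lemma~\ref{lem:sound} still applies, with $\fin$ now expressing that the universe is countable. For strong completeness, we show that every consistent set $\Gamma$ is satisfiable. Derivability is invariant under permutations of $\PVAR$. After an injective renaming, we may therefore assume that $\Gamma$ omits infinitely many variables. Extend it to a saturated set $\Delta_0$. The universe $D$ of the canonical frame is countable.

If this frame is closed, compare it with the closed frame of all heaps over $D$. If it is open, as is always the case for $\Hq^\infty$, compare it with the open frame of countable heaps over an uncountable superset of $D$. In both cases the two colourings of $(s,g(\Delta_0))$ are $n$-similar for all $X$, $U$ and $n$. By Lemma~\ref{lem:transfer}, $(s,g(\Delta_0))$ satisfies $\Gamma$.
\end{proof}

\section{Optimality of the axiomatisation}\label{sec:optimal}

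Heaps are again finite, except in some of the countermodels below.

\subsection{Linking atoms cannot be admitted}
We use the following theorem of Demri and Deters~\cite{DD15}: satisfiability is undecidable for first-order separation logic over $\N$ with one field, two quantified variables and no program variables. The passage from undecidability to non-axiomatisability is the one explained in~\cite[Section~2.3]{DLM21}.

\begin{thm}\label{thm:linking}
Let $k\geq1$ and $q\geq2$, and let $A$ be a linking atom over the first $q$ quantified variables. Extend $\Lq$ by the atoms obtained from $A$ by permuting these variables. The set of sentences of this extension that are valid in $\N$ is not recursively enumerable.
\end{thm}
\begin{proof}
Let $u$ be the address of $A$, and let $v\neq u$ be a quantified variable in its $i$th field. Let $R(u,v)$ be $A$ with its other quantified variables bound existentially. Define $R(v,u)$ by symmetry, $R(u,u)$ as $\exists v\,(v=u\wedge R(u,v))$, and $R(v,v)$ likewise. Put
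\[
G=\forall u\,(\alloc(u)\imp\exists v\,R(u,v)).
\]
Fix a store, and call a heap \emph{good} if it satisfies $G$. Let $h^\circ$ be the projection of $h$ to the $i$th field. Subheaps and sums of good heaps are good, and every one-field heap is the projection of a good heap. In a good heap $h$, the formula $R$ defines the graph of $h^\circ$.

Given a one-field sentence $\varphi$ in the variables $u,v$, form $\varphi'$ by replacing $\pto$ with $R$ and conjoining $G$ to the left argument of each $\wand$ of $\varphi$. By induction, a good heap $h$ satisfies $\varphi'$ iff $h^\circ$ satisfies $\varphi$. Thus $\varphi$ is satisfiable iff $\emp\imp((G\wedge\varphi')\sept\top)$ is valid, and $\varphi$ is unsatisfiable iff $G\imp\neg\varphi'$ is valid. An enumeration of the valid sentences would therefore decide satisfiability.
\end{proof}

Taking $A=u\pto(v,\dots,v)$ and using Theorem~\ref{thm:main} for $q\leq1$, we obtain the following.

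\begin{cor}
Separation logic over $\N$ with $k\geq1$ fields, $q$ quantified variables and unrestricted atoms has a sound and complete recursive axiomatisation if and only if $q\leq1$.
\end{cor}

\subsection{Side conditions cannot be avoided}
Here $k=1$, $q=0$, and validity refers to $\N$. A \emph{plain schema} is a formula that may contain metavariables for formulae, and whose program variables are read as metavariables for program variables. Its instances are obtained by arbitrary substitution. A \emph{plain rule} consists of finitely many plain schemata as premises and one as conclusion. Axioms are rules without premises. The \emph{width} of a plain rule is its number of metavariables for program variables.

\begin{thm}\label{thm:plain}
No system consisting of (A2) and plain rules of bounded width is sound and complete for $\SL$. In particular, no finite set of plain rules axiomatises $\SL$, even together with (A2).
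\end{thm}
\begin{proof}
Suppose that such a system exists, with all widths less than $n$. Being sound and complete, it has only rules that preserve validity.

Fix $V\subseteq\N$ with $|V|=n$. A \emph{$V$-state} is a pair $(s,h)$ in which $s$ and $h$ take their values in $V$. The addresses of $h$ remain arbitrary. Define $\models_V$ on $V$-states as usual, but with $\wand$ ranging over heaps with values in $V$. Let $T$ be the set of valid formulae that also hold in all $V$-states. It contains all instances of (A2). It does not contain the valid formula
\[
\emp\imp\Big(\big(\alloc(x_1)\wedge\textstyle\bigwedge_{i=1}^n\neg\,x_1\pto x_i\big)\sept\top\Big),
\]
which fails when $x_1,\dots,x_n$ enumerate $V$. We obtain a contradiction by showing that $T$ is closed under every rule of the system.

Consider an instance of a rule with premises in $T$. Let $Y$ be the set of variables substituted for its variable metavariables, and let $\sigma$ be the substitution for its formula metavariables. The conclusion is valid. Suppose that it fails at a $V$-state $(s,h_0)$. As $|Y|<n$, there is $a\in V\setminus s(Y)$. Let $Z\supseteq Y$ be a finite set containing all variables of the instance. By adding new variables to $Z$ and changing $s$ on them, we may assume $s(Z)=V$.

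Let $\pi:\N\to V$ fix $V$ pointwise and send every other location to $a$. Write $\pi h$ for the heap obtained by applying $\pi$ to the values of $h$. For $\varphi$ over $Z$, form $\varphi^a$ by replacing each atom $x\pto y$ such that $s(y)=a$ with
\[
\alloc(x)\wedge\bigwedge\{\neg\,x\pto z\mid z\in Z,\ s(z)\neq a\}.
\]
For every heap $h$,
\begin{equation}\label{eq:collapse}
(s,h)\models\varphi^a\quad\text{iff}\quad(s,\pi h)\models_V\varphi .
\end{equation}
For atoms this follows from $s(Z)=V$. The induction goes through because $h\mapsto\pi h$ preserves domains, commutes with sums and restrictions, and fixes every heap with values in $V$.

Let $\eta$ be the conjunction of the equalities and inequalities over $Z$ that hold under $s$. We form a second instance of the rule. The variable metavariables are treated as before, and each formula metavariable $P$ is replaced by
\[
\tau(P)=(\eta\wedge\sigma(P)^a)\vee(\neg\eta\wedge\sigma(P)).
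\]
Let $\Phi$ be a premise or the conclusion of the rule. Under a store that falsifies $\eta$, the formulae $\Phi\tau$ and $\Phi\sigma$ are equivalent. Under $s$, the formulae $\Phi\tau$ and $(\Phi\sigma)^a$ are equivalent, because the atoms of $\Phi$ itself use only variables in $Y$ and $a\notin s(Y)$. Every store that satisfies $\eta$ agrees with $s$ on $Z$ up to a permutation of $\N$.

Since the original premises are in $T$, these facts and~\eqref{eq:collapse} show that the new premises are valid. By~\eqref{eq:collapse} again, the new conclusion fails at $(s,h_0)$. So the rule does not preserve validity, which is a contradiction.
\end{proof}

Thus the presence in~\cite{DLM21} of axioms with unboundedly many variables is forced by the absence of freshness conditions.

\subsection{Independence}
We keep the Boolean BI part fixed and count each of (A9) and (A10) as one schema.

\begin{thm}\label{thm:indep}
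For all $k$ and $q$, removing any one of the axioms (A1)--(A10), $(\mathrm A_\infty)$ or rules (N1)--(N3) from a system $\Hq$ or $\Hq^\infty$ that contains it yields an incomplete system.
\end{thm}
\begin{proof}
For each item we give a structure that refutes a valid sentence, while the remaining axioms hold and the remaining rules preserve truth at all worlds under all stores. Every structure has a commutative and associative, possibly partial or many-valued, composition with a unit, and $\emp$ holds only at the unit. So Boolean BI is sound for it. Unless stated otherwise, $D=\N$, worlds are finite heaps, composition is disjoint union, and the other clauses are the usual ones.

The following observations are used for the verifications. Rule (N1) is sound if every world other than the unit has a cell. Rule (N2) is sound if each cell can be added to each world with no cell at that address. Axioms (A3)--(A6) and (A9) hold if the worlds are partial functions, closed under restriction, and composed by disjoint union whenever the result is a world. In the first eleven structures every world has a non-trivial extension. So $(\mathrm A_\infty)$ holds in them, and therefore (A7) and (A10) do too.

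\begin{description}
\item[(A1)] Let $t=t'$ hold when the values are equal and the heap is non-empty. Axioms (A2) and (A6) remain true, and (A1) fails at the empty heap.

\item[(A2)] Let $t=t'$ always hold. Then (A2) fails for $\varphi=x\pto\bar z\wedge\neg\,y\pto\bar z$.

\item[(A3)] Worlds are pairs $(f,B)$, where $f$ is a finite heap and $B$ is an empty or infinite set of odd numbers disjoint from $\dom\,f$. The cells are those of $f$ and the cells $(m,(0,\dots,0))$ for $m\in B$. Worlds with disjoint sets of addresses compose componentwise. The formula $\size=1$ holds only when $B=\emptyset$ and $f$ has one cell. Hence (A6) holds, and (A3) fails for the cells from $B$. Axiom (A9) holds because $0\notin B$, so a pattern matches all these cells or none.

\item[(A4)] For non-empty disjoint $h_1,h_2$, let $h_1\circ h_2$ consist of all finite heaps containing $h_1+h_2$. The empty heap is the unit. This is associative, since either bracketing of three non-empty heaps yields all extensions of their sum. All ordinary splittings remain available, and $\size=1$ and $\alloc$ keep their meaning. Axiom (A4) fails at a heap with three cells.

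\item[(A5)] Worlds are finite multisets of cells, composed by addition. Then (A5) fails. Here $\alloc$ is always false, so $\all(p)$ is always true and (A9) holds.

\item[(A6)] Read $t\pto\bar t$ as ``$t$ is allocated''. Then (A6) fails. Again $\all(p)$ is always true.

\item[(A8)] Let every formula $\exists u\,\varphi$ be false. Then (N3) is sound, (A9) reduces to $\top*\top$, and (A8) fails.

\item[(A9)] Fix a partial function $b$ on the even numbers with infinitely many cells matching $p=(\bullet,\dots,\bullet)$ and infinitely many not matching it. Worlds are the finite heaps and the partial functions that differ from $b$ in finitely many cells. They are closed under disjoint union and under adding or removing a cell. Every splitting of $b$ has a finite part, so (A9) fails at $b$.

\item[(N1)] Let $D=\{0\}$. Worlds are pairs $(h,j)$ with $j\in\N$, composed componentwise, and their cells are those of $h$. The valid sentence
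\[
\neg\emp\wedge\neg\alloc(x)\imp\big((\alloc(x)\wedge\neg\,x\pto(x,\dots,x))\sept\top\big)
\]
fails at $(\emptyset,1)$.

\item[(N2)] Worlds are the finite heaps all of whose cells match $(\bullet,\dots,\bullet)$. The valid sentence $\emp\imp(x\pto\bar y\sept\top)$ fails.

\item[(N3)] Declare each formula $\exists u\,\neg(u=u)$ true, and keep the usual clause for all other existential formulae. Substituting program variables neither creates nor destroys such subformulae, so (A2) and (A8) hold. The valid sentence $\neg\exists u\,\neg(u=u)$ fails.

\item[(A$_\infty$)] Take a finite universe.

\item[(A10)] Worlds are the partial functions on $\N$ that have value $(0,\dots,0)$ at all but finitely many points of their domain. Every world satisfies $\fin$, so (A7) holds. Axiom (A10) fails at the empty heap for $p=(\bullet,\dots,\bullet)$.

\item[(A7)] Let $b(m)=(m+1,\dots,m+1)$ for even $m$. Worlds are the partial functions on $\N$ that are either finite unions of restrictions of patterns, or contained in $b$ up to finitely many cells. Composition is disjoint union when the result is a world. It is associative because worlds are closed under restriction. A world of the first kind can be completed to a total one using any pattern. Each pattern agrees with $b$ at most once, so an infinite world of the second kind has no total extension and falsifies $\fin$. Hence (A10) holds everywhere, while $b$ satisfies $\fin*\top$ but not $\fin$.\qedhere
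\end{description}
\end{proof}

\section{Related work}\label{sec:related}

\subsection*{Proof systems for the concrete semantics}
The closest result is that of Demri, Lozes and Mansutti~\cite{DLM21}, whose logic is the case $k=1$, $q=0$ of Theorem~\ref{thm:main}(2). Their calculus needs no freshness conditions, and their proof constructs derivations explicitly. Our proof has neither feature, and Theorem~\ref{thm:plain} shows that a finite calculus cannot do without some side condition. The conference paper~\cite{DLM20} also axiomatises a logic with lists and guarded quantifiers but without $\wand$. Galmiche and M\'ery~\cite{GM10} give labelled tableaux for the quantifier-free logic.

\subsection*{Completeness for generalised semantics}
H\'ou and Tiu~\cite{HT16} prove completeness of a labelled calculus for a first-order logic with an abstract points-to predicate. De Boer, Hiep and de Gouw~\cite{BHG23} prove completeness of a sequent calculus when the separating connectives range over first-order definable heaps. Brotherston and Villard~\cite{BV14} use nominals to axiomatise classes of abstract models. In the present paper, generalised models are an intermediate step, and Lemma~\ref{lem:standard} returns to finite heaps.

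\subsection*{Sources of the techniques}
Rules with fresh names go back to Henkin's completeness proof and, in modal logic, to Gabbay~\cite{Gab81}. Their use inside contexts follows Goldblatt~\cite{Gol82}; see also Venema~\cite{Ven93}. Counting colours up to a threshold is the classical method for monadic logic. In separation logic it underlies the expressiveness results of Lozes~\cite{Loz04}, of Demri, Galmiche, Larchey-Wendling and M\'ery~\cite{DGLM17} for one quantified variable, and of Echenim, Iosif and Peltier~\cite{EIP19} for several fields and general universes. Those results concern ordinary heaps. What Lemma~\ref{lem:transfer} adds is that the argument needs only the splittings and extensions in (F2)--(F4), which finitely many schemata can enforce.

\section{Conclusion}

We have given finite and independent internal axiomatisations for separation logic without linking atoms, over all universes and over infinite ones, and complete axiomatisations for every other class of universes. They cover the two logics proposed at the end of~\cite{DLM21}. With $*$ and $\wand$ unrestricted, no further points-to atom can be allowed, and finiteness cannot be achieved with plain rules.

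Two questions are not addressed by our method. The completeness proof gives no bound on the length of derivations. Moreover, with one field, linking atoms are compatible with decidability when $\wand$ is removed~\cite{BDL12}. An internal calculus for that logic, in which list segments are definable, would need more than the counting argument of Section~\ref{sec:transfer}.

\end{document}
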